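# Quotient toposes and the Gödel–Dummett law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawvere asked whether a Grothendieck topos can have a proper class of quotient toposes, and Kamio and Hora showed that it can. This paper proves a dichotomy that separates the two possible behaviors. A Grothendieck topos satisfying the Gödel–Dummett law $(p\Rightarrow q)\vee(q\Rightarrow p)$ has only a set of quotients, and so does each of its slices. If the law fails in a presheaf topos or a locally Noetherian topos, then a single slice has every two-valued Grothendieck topos as a subquotient. In fact, the non-degenerate subquotients of the topos of sets with two endofunctions are exactly the two-valued Grothendieck toposes.

We also prove, without large cardinals, that every quotient of a Grothendieck topos is a Grothendieck topos. In contrast, the assertion that every prequotient is a quotient is equivalent to Vopěnka's principle.

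**Contents.** 1. Introduction. 2. Quotients and subquotients. 3. Nearest points. 4. Subquotients of the topos of two endofunctions. 5. The dichotomy. 6. When is a prequotient a quotient? Appendix A. The prequotient generated by an object.

## 1. Introduction

### 1.1. The problem and the answer

The main theorem of this paper identifies a logical law that governs the number of quotients of a topos. A *quotient* is a coreflective full subcategory closed under finite limits, and a *subquotient* is a subtopos of a quotient. The law is the *Gödel–Dummett law*
$$(p\Rightarrow q)\vee(q\Rightarrow p).$$

**Main Theorem** (Theorem 5.5). *Let $\mathcal E$ be a Grothendieck topos.*

1. *If the Gödel–Dummett law holds in $\mathcal E$, then every slice of $\mathcal E$, including $\mathcal E$ itself, has only a set of quotients.*
2. *If the law fails, and $\mathcal E$ is a presheaf topos or is locally Noetherian, then some slice of $\mathcal E$ has every two-valued Grothendieck topos as a subquotient. This slice has a proper class of quotients that are pairwise inequivalent as categories.*

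The first case covers all Boolean Grothendieck toposes, discrete dynamical systems, and the étale topos of $\operatorname{Spec}\mathbb Z$. The second covers directed graphs, simplicial sets, and the étale topos of a surface.

The second case rests on a classification. Let $M_2$ be the free monoid on two generators, so that $\mathrm{Set}^{M_2}$ is the topos of sets with two endofunctions.

**Theorem** (Theorem 4.10). *Up to equivalence, the non-degenerate subquotients of $\mathrm{Set}^{M_2}$ are exactly the two-valued Grothendieck toposes.*

There is no restriction on size here. For example, the action topos of every monoid is a subquotient of this one topos. If slices are also allowed, then every Grothendieck topos arises from $\mathrm{Set}^{M_2}$ (Corollary 4.11).

### 1.2. Relationship with set theory

Hora and Kamio [HK, Section 4] attach three posets to a Grothendieck topos $\mathcal E$:

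- the poset $\mathbf Q_{\mathcal E}$ of quotients;
- the poset $\mathbf{PQ}_{\mathcal E}$ of *prequotients*, the full subcategories closed under finite limits and small colimits;
- the *generative order* $\mathbb G_{\mathcal E}$, which amounts to the poset of prequotients generated by one object.

They leave open whether the three always agree. They do under Vopěnka's principle, which makes every colimit-closed full subcategory of a locally presentable category coreflective and locally presentable [AR, Chapter 6].

We determine how much of this assumption is needed. The isomorphism $\mathbf Q_{\mathcal E}\cong\mathbb G_{\mathcal E}$ holds outright, and every quotient is a Grothendieck topos (Theorem 3.3). The equality $\mathbf Q_{\mathcal E}=\mathbf{PQ}_{\mathcal E}$ is equivalent to Vopěnka's principle, already for $\mathcal E=\mathrm{Set}^{M_2}$ (Theorem 6.1).

### 1.3. Lawvere's problem on quotient toposes

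#### 1.3.1. Earlier work

The first problem in [Law] asks whether the quotients of a Grothendieck topos can fail to form a set, and whether they can be parameterized internally. Descriptions are known for hyperconnected quotients [Ros, Hor], atomic quotients [Hen], and essential quotients of presheaf toposes [EV]. The quotients form a set for Boolean Grothendieck toposes [Hor] and for discrete dynamical systems [HK]. The Gödel–Dummett law gives a common reason for these two smallness results.

The closest work to ours is that of Kamio and Hora [KH]. They construct toposes with a proper class of quotients, including the action topos of the free monoid on countably many generators. Their quotients are differently embedded copies of one topos, the classifier of inhabited objects. Section 4 extends their construction to an arbitrary many-sorted algebraic theory.

#### 1.3.2. Why slices?

Lawvere's model for an internal parameterization is the theory of subtoposes. There is an object of $\mathcal E$ whose $Z$-elements are the Lawvere–Tierney topologies of $\mathcal E/Z$. An analogous object for quotients can exist only if every slice has only a set of quotients. The main theorem decides this condition for presheaf toposes and locally Noetherian toposes.

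#### 1.3.3. What is not settled here

We do not characterize when an individual topos, without its slices, has only a set of quotients, except in special families such as Corollary 5.7. The second half of the main theorem is proved for the two stated classes, and more generally in the presence of a *fork* (Definition 5.2). It is not claimed for all Grothendieck toposes.

### 1.4. Technical novelty: nearest points and substitutions

For upper bounds, we regard equality as an ultrametric with values in a subobject classifier, as in [FS]. A saturation argument of the kind used in model theory gives a small subobject that contains a nearest point to every element. The key observation is that the distance to this subobject is a natural transformation. A quotient is a full subcategory, so it contains this morphism, and hence the subobject.

For lower bounds, we let $M_2$ act on the terms of an algebraic theory by substitution. Three ideas come from [KH]: finite supports, an infinitary pairing function to bound them, and the rigid graphs of [VPH]. The reduction to two generators is Banach's proof [Ban] of a theorem of Sierpiński.

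### 1.5. Preliminaries and notations

We use basic topos theory [MM, Joh02] and locally presentable categories [AR]. Classes are treated in Gödel–Bernays set theory with choice for sets, which is conservative over ZFC.

The *size* of a presheaf is its total number of elements. The restriction of $x\in X(c)$ along $f\colon c'\to c$ is written $xf$. The Yoneda embedding is $\mathbf y$ and sheafification is $\mathbf a$. A *graph* is a set with a binary relation, and graph homomorphisms are the maps preserving the relation.

## 2. Quotients and subquotients

### 2.1. Definitions and examples

In this section, all toposes are locally small and cocomplete. Throughout, full subcategories are closed under isomorphisms.

**Definition 2.1** (Quotients and prequotients [HK]). A *prequotient* of a topos is a full subcategory closed under finite limits and small colimits. A *quotient* is a coreflective prequotient. The smallest prequotient containing an object $X$ is denoted by $\langle X\rangle$.

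A quotient is the category of coalgebras of a left exact comonad, so it is an elementary topos. A prequotient is closed under images, which are coequalizers of kernel pairs. It is also closed under summands, which are pullbacks of $1\to1+1$.

**Example 2.2.** If a fully faithful functor between Grothendieck toposes preserves finite limits and small colimits, then its essential image is a quotient. In particular, the topos of sheaves on the frame $\operatorname{Sub}(1)$ of a Grothendieck topos $\mathcal E$ is a quotient of $\mathcal E$ [Joh02, A4.6].

### 2.2. Universal toposes

**Definition 2.3.** A *subquotient* of $\mathcal E$ is a topos equivalent to a subtopos of a quotient of $\mathcal E$. A topos is *two-valued* if $1$ has exactly two subobjects. We call $\mathcal E$ *universal* if every two-valued Grothendieck topos is a subquotient of $\mathcal E$.

Subquotients are the subject of Lawvere's second problem [Law]; see also [PRW]. We need one elementary fact about them.

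**Lemma 2.4** (Lifting). *Let $\mathcal F\subset\mathcal E$ be a subtopos with reflector $L$, and let $P$ be a prequotient of $\mathcal F$. Then $L^{-1}P=\{X\mid LX\in P\}$ is a prequotient of $\mathcal E$. If $P$ is a quotient, then so is $L^{-1}P$, and $P$ is a subtopos of it. Consequently, a subquotient of a subquotient is a subquotient.*

*Proof.* The first claim holds because $L$ preserves finite limits and colimits. Suppose that $P$ has a coreflector $R$, and put $R'X=X\times_{LX}RLX$. Then $LR'X\cong RLX\in P$. For $Y\in L^{-1}P$, the map $\mathcal E(Y,RLX)\to\mathcal E(Y,LX)$ is identified with the bijection $\mathcal F(LY,RLX)\to\mathcal F(LY,LX)$. Hence $\mathcal E(Y,R'X)\cong\mathcal E(Y,X)$, and $R'$ is a coreflector. The functor $L$ restricts to a left exact reflector $L^{-1}P\to P$.

Thus a quotient of a subtopos is a subtopos of a quotient. Since quotients compose and subtoposes compose, the last claim follows. ∎

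**Lemma 2.5.** *A universal topos has a proper class of quotients that are pairwise inequivalent as categories.*

*Proof.* A locally small topos has only a set of Lawvere–Tierney topologies. If there were only a set of quotients up to equivalence, the same would therefore hold for subquotients. But the two-valued toposes $\mathrm{Set}^G$, for non-isomorphic groups $G$, are pairwise inequivalent. ∎

### 2.3. The Gödel–Dummett law

**Definition 2.6.** A topos satisfies the *Gödel–Dummett law* if $(U\Rightarrow V)\vee(V\Rightarrow U)=Z$ for every object $Z$ and all subobjects $U,V\le Z$.

This condition on toposes was studied by Johnstone [Joh79]. It is inherited by slices. Since pullback preserves the Heyting operations, it suffices to check it for $Z$ in a generating set.

**Example 2.7** (Presheaves [Joh79]). The law holds in $\mathrm{Set}^{\mathcal C^{\mathrm{op}}}$ exactly when the sieves on each object form a chain. Equivalently, of any two arrows with a common codomain, one factors through the other. The monoids $\mathbb N$ and $\mathbb R_{\ge0}$ have this property, and $M_2$ does not.

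**Example 2.8** (Dimension one). Let $U,V$ be non-empty open subsets of an irreducible Noetherian scheme of dimension at most one. Then $U\setminus V$ and $V\setminus U$ are disjoint closed sets, and their complements are $U\Rightarrow V$ and $V\Rightarrow U$. So these two open sets cover the scheme. The same is trivially true if $U$ or $V$ is empty.

In a small étale topos, the subobjects of a representable object are its Zariski open subsets [SGA4, VIII.6.1]. It follows that the small Zariski and étale toposes of a normal Noetherian scheme of dimension at most one satisfy the law.

## 3. Nearest points

This section proves the upper bounds. All of them come from one lemma about presheaves.

### 3.1. Ultrametrics on presheaves

**Definition 3.1.** Let $W$ be an internal meet-semilattice with top element $\top$ in $\mathrm{Set}^{\mathcal C^{\mathrm{op}}}$. An *ultrametric* on a presheaf $X$ is a morphism $d\colon X\times X\to W$ such that, for all $x,y,z\in X(c)$,
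$$d(x,y)=\top\iff x=y,\qquad d(x,y)=d(y,x),\qquad d(x,y)\wedge d(y,z)\le d(x,z).$$

With this convention, a larger value of $d$ means that the two elements are closer.

**Lemma 3.2** (Nearest points). *Let $d\colon X\times X\to W$ be an ultrametric. Let $\mu$ be an infinite cardinal bounding the size of $W$ and the number of arrows of $\mathcal C$. Then every set of at most $2^\mu$ elements of $X$ lies in a subpresheaf $S$ of size at most $2^\mu$ with the following property: there is a morphism $\delta\colon X\to W$, all of whose values are values of $d$, such that $S=\delta^{-1}(\top)$.*

*Proof.* A *condition at $c$ over $S$* is a triple $(f,s,w)$ with $f\colon c'\to c$, $s\in S(c')$ and $w\in W(c')$. An element $y\in X(c)$ *satisfies* it if $d(yf,s)\ge w$. Call $S$ *saturated* if, for every $c$, each family of at most $\mu$ conditions at $c$ over $S$ that has a common solution in $X(c)$ has one in $S(c)$.

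**Construction of $S$.** Build an increasing chain $(S_\alpha)_{\alpha<\mu^+}$, starting from the subpresheaf generated by the given elements and taking unions at limits. Let $S_{\alpha+1}$ be generated by $S_\alpha$ together with one solution for each solvable family of at most $\mu$ conditions over $S_\alpha$. There are at most $(2^\mu)^\mu=2^\mu$ such families at each step. So the union $S$ has size at most $2^\mu$. It is saturated because $\mu^+$ is regular.

**Construction of a nearest point.** Fix $y\in X(c)$. Call a pair $(f\colon c'\to c,\ w\in W(c'))$ *attained* if some $s\in S(c')$ satisfies $d(yf,s)\ge w$, and choose such an element $s_{f,w}$. There are at most $\mu$ conditions $(f,s_{f,w},w)$, and $y$ satisfies them all. Hence some $y^*\in S(c)$ satisfies them all. The ultrametric inequality gives $d(yf,y^*f)\ge w$ for each attained pair. Taking $w=d(yf,s)$, we obtain
$$d(yf,s)\le d(yf,y^*f)\qquad\text{for all } f\colon c'\to c\text{ and } s\in S(c').\tag{1}$$

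**Naturality.** By (1) with $f=\mathrm{id}$, the maximum
$$\delta(y)=\max_{s\in S(c)}d(y,s)$$
exists and equals $d(y,y^*)$. Since $y^*f\in S(c')$, inequality (1) for general $f$ gives
$$\delta(yf)=d(yf,y^*f)=d(y,y^*)f=\delta(y)f.$$
Thus $\delta$ is a morphism of presheaves. Finally, $\delta(y)=\top$ holds exactly when $y\in S(c)$. ∎

### 3.2. Quotients are Grothendieck toposes

For the rest of this section, fix a Grothendieck topos $\mathcal E$, presented as the sheaves on a small site with underlying category $\mathcal C$. Finite limits in $\mathcal E$ are computed pointwise.

**Theorem 3.3.** *For a prequotient $Q$ of $\mathcal E$, the following are equivalent.*

1. *$Q$ is a quotient.*
2. *The category $Q$ has a subobject classifier.*
3. *There is a cardinal $\lambda$ such that every object of $Q$ is a directed union of subobjects that belong to $Q$ and have size at most $\lambda$.*
4. *$Q=\langle X\rangle$ for some object $X$.*
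5. *$Q$ is a Grothendieck topos.*

*Proof.* Each of (1) and (5) implies (2). By Proposition A.1, (4) implies both (1) and (5).

(2)⇒(3). Let $W$ be the subobject classifier of $Q$, with its meet-semilattice structure, and choose $\mu$ as in Lemma 3.2. For $X\in Q$, let $d\colon X\times X\to W$ classify the diagonal in $Q$. Since $Q\to\mathrm{Set}^{\mathcal C^{\mathrm{op}}}$ preserves finite limits, $d$ is an ultrametric.

Take $S$ and $\delta$ as in the lemma. As $Q$ is full in the category of presheaves, $\delta\colon X\to W$ is a morphism of $Q$. The presheaf $S$ is the pullback of $\top\colon1\to W$ along $\delta$, so $S\in Q$. Any $2^\mu$ elements of $X$ lie in such an $S$, which proves (3) with $\lambda=2^\mu$.

(3)⇒(4). Let $X$ be the coproduct of a set of representatives of the objects of $Q$ of size at most $\lambda$. Then $\langle X\rangle$ contains each summand, hence all of $Q$. ∎

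**Corollary 3.4.** *For every Grothendieck topos $\mathcal E$, the map $X\mapsto\langle X\rangle$ is an isomorphism $\mathbb G_{\mathcal E}\cong\mathbf Q_{\mathcal E}$. Every idempotent left exact comonad on $\mathcal E$ is accessible.*

*Proof.* The first claim is (1)⇔(4). For the second, the coalgebras form a Grothendieck topos, and adjoint functors between locally presentable categories are accessible. ∎

**Remark 3.5** (Idempotence matters). Given a proper class of measurable cardinals, there is a non-accessible left exact functor $\mathrm{Set}\to\mathrm{Set}$ [Rei]. Artin gluing along it gives a left exact comonad on $\mathrm{Set}\times\mathrm{Set}$ whose topos of coalgebras is not Grothendieck.

### 3.3. For Gödel–Dummett toposes

The cardinal $\lambda$ in Theorem 3.3 depends on $Q$. We now give a condition under which it depends only on $\mathcal E$.

A prequotient $Q$ is *closed under implication* if, whenever $U,V\le Z$ and all three objects belong to $Q$, the subobject $U\Rightarrow V$ computed in $\mathcal E$ belongs to $Q$.

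**Proposition 3.6.** *The prequotients of $\mathcal E$ that are closed under implication are quotients, and there is only a set of them.*

*Proof.* Let $\Omega$ be the subobject classifier of $\mathcal E$, and choose $\mu$ as in Lemma 3.2 for $W=\Omega$. Let $Q$ be closed under implication, let $X\in Q$, and let $d\colon X\times X\to\Omega$ classify the diagonal in $\mathcal E$.

The kernel pair of $d$ is $(U\Rightarrow V)\wedge(V\Rightarrow U)\le X^4$, where $U$ is defined by $x_1=x_2$ and $V$ by $x_3=x_4$. It belongs to $Q$. Hence so does its coequalizer, which is the image $I\le\Omega$ of $d$. The image $T\le I$ of the map $x\mapsto d(x,x)$ also belongs to $Q$.

Take $S$ and $\delta$ as in Lemma 3.2. Then $\delta$ factors through $I$, and $S=\delta^{-1}(T)$. Therefore $S\in Q$.

So condition (3) of Theorem 3.3 holds with $\lambda=2^\mu$, which does not depend on $Q$. Thus $Q$ is a quotient, and it is determined by its objects of size at most $2^\mu$. Up to isomorphism, $\mathcal E$ has only a set of objects of that size. ∎

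Inverse image functors of open geometric morphisms preserve implication [Joh02, C3.1]. So every Grothendieck topos has only a set of open quotients, and in particular only a set of locally connected ones.

**Theorem 3.7.** *If $\mathcal E$ satisfies the Gödel–Dummett law, then every prequotient of $\mathcal E$ is closed under implication. Hence every prequotient is a quotient, and there is only a set of them.*

*Proof.* Let $U,V\le Z$ belong to a prequotient $Q$. Put $A=(U\Rightarrow V)$ and $B=(A\Rightarrow V)$. In any Heyting algebra,
$$A\wedge B=V,\qquad (U\Rightarrow A)=A,\qquad (A\Rightarrow U)\le B.$$
The law applied to $U$ and $A$ therefore gives $A\vee B=Z$. So $Z$ is the pushout of $A$ and $B$ over $V$.

Let $i_1,i_2\colon Z\to Z\sqcup_VZ$ be the two injections. Their codomain belongs to $Q$, and their equalizer is $V$. Define $g\colon Z\to Z\sqcup_VZ$ to be $i_1$ on $A$ and $i_2$ on $B$. The equalizer of $g$ and $i_1$ is $A\vee V=A$. Hence $A\in Q$. The rest follows from Proposition 3.6. ∎

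## 4. Subquotients of the topos of two endofunctions

We attach a topos to each small category with finite products and embed it in $\mathrm{Set}^{M_2}$ as a quotient. Every two-valued Grothendieck topos will be a subtopos of one of these.

### 4.1. Terms and supports

**Definition 4.1.** Let $\mathcal D$ be a small category with finite products. Declare a sieve on $A$ to be covering if it contains a projection $A\times A'\to A$. Projections are stable under pullback and composition, so this is a Grothendieck topology. Its topos of sheaves is denoted by $\mathcal I(\mathcal D)$.

A presheaf $F$ is a sheaf exactly when each diagram
$$F(A)\to F(A\times A')\rightrightarrows F(A\times A'\times A')$$
is an equalizer. When $\mathcal D$ is freely generated by one object, $\mathcal I(\mathcal D)$ is the classifier of inhabited objects used in [KH].

Fix objects $(A_i)_{i\in I}$ such that every object of $\mathcal D$ is isomorphic to a finite product of them. Fix also a set $X=\coprod_{i\in I}X_i$ of *variables*, with every $X_i$ infinite. A variable in $X_i$ has *sort* $A_i$. For finite $u\subset X$, let $A_u$ be the product of the sorts of the members of $u$. For a presheaf $F$, put
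$$F[X]=\operatorname*{colim}_{u}F(A_u),$$
the directed colimit taken along projections.

The elements of $\operatorname{Tm}(A)=(\mathbf yA)[X]$ are the *terms of sort $A$*. Each variable determines a term of its sort, and $\operatorname{Tm}$ preserves finite products. An element $\xi\in F(A)$ induces a map $\operatorname{Tm}(A)\to F[X]$, written $t\mapsto\xi(t)$. Every element of $F[X]$ has the form $\xi(x_1,\dots,x_n)$ for distinct variables $x_k$.

A *substitution* $\sigma$ assigns to each variable a term of the same sort. It acts on $F[X]$, naturally in $F$, by
$$\xi(x_1,\dots,x_n)\longmapsto\xi(\sigma x_1,\dots,\sigma x_n).$$
The composite of the actions of $\sigma$ and $\sigma'$ is the action of the substitution $x\mapsto\sigma(\sigma'x)$. A *renaming* is a sort-preserving map $X\to X$, regarded as a substitution.

The functor $F\mapsto F[X]$ preserves colimits and finite limits of presheaves. Every $\operatorname{Tm}(A')$ is non-empty, so the functor sends covering sieves to bijections. It therefore defines a point of $\mathcal I(\mathcal D)$ [MM, VII.5]. That is, it inverts $F\to\mathbf aF$, and its restriction to $\mathcal I(\mathcal D)$ preserves colimits and finite limits.

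**Lemma 4.2** (Supports). *Let $F$ be a sheaf. Each map $F(A_u)\to F[X]$ is injective. For every $\zeta\in F[X]$ there is a least finite set $u=\operatorname{supp}\zeta$ with $\zeta\in F(A_u)$. For a renaming $m$, we have $\operatorname{supp}(m\zeta)\subset m(\operatorname{supp}\zeta)$.*

*Proof.* The transition maps are injective because projections cover. For the existence of supports, it suffices to prove $F(A_u)\cap F(A_v)=F(A_{u\cap v})$.

Write $A=A_{u\cap v}$, $A'=A_{u\setminus v}$ and $A''=A_{v\setminus u}$. Suppose that $\xi\in F(A\times A')$ and $\eta\in F(A\times A'')$ agree on $A\times A'\times A''$. The two restrictions of $\xi$ to $A\times A'\times A'$ become equal on $A\times A'\times A'\times A''$, where both equal the restriction of $\eta$. So they are already equal, and $\xi$ comes from $F(A)$.

The last claim holds because $m$ maps $F(A_u)$ into $F(A_{m(u)})$. ∎

### 4.2. Rigid algebras

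The variables will be sequences in suitable algebras. Let $\Sigma$ be the signature with constants $0,1,c$, a binary operation $e$, and a $4$-ary operation $\operatorname{sw}$.

**Definition 4.3.** A *switching algebra* on a graph $(G,R)$ is a $\Sigma$-algebra on the set $G\sqcup\{0,1\}$ in which $c$ is any element and
$$e(x,y)=\begin{cases}1&(x,y)\in R\\0&\text{otherwise,}\end{cases}\qquad \operatorname{sw}(x,y,z,w)=\begin{cases}z&x=y\\w&x\ne y.\end{cases}$$
A family $(B_i)$ of switching algebras is *rigid* if there is no homomorphism $B_i\to B_j$ for $i\neq j$, and the only endomorphism of each $B_i$ is the identity.

The next lemma is the usual argument for discriminator algebras [BS, IV.9].

**Lemma 4.4** (Products). *Let $B_1,\dots,B_n,B$ be switching algebras, and let $h\colon B_1\times\dots\times B_n\to B$ be a homomorphism. Then $n\ge1$, and $h=g\circ\mathrm{pr}_k$ for some $k$ and some injective homomorphism $g\colon B_k\to B$. The map $g$ restricts to a homomorphism of the underlying graphs.*

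*Proof.* Put $\operatorname{eq}(x,y)=\operatorname{sw}(x,y,1,0)$. Every $\varepsilon\in\{0,1\}^n$ satisfies $\varepsilon=\operatorname{eq}(\varepsilon,1)$, so $h(\varepsilon)\in\{0,1\}$. Negation and conjunction are given by the terms $\operatorname{eq}(\varepsilon,0)$ and $\operatorname{sw}(\varepsilon,1,\varepsilon',0)$. Thus $h$ restricts to a Boolean homomorphism $\{0,1\}^n\to\{0,1\}$. It follows that $n\ge1$ and that this restriction is a projection $\mathrm{pr}_k$. Now
$$h(x)=h(y)\iff h(\operatorname{eq}(x,y))=1\iff x_k=y_k,$$
which gives $g$. Since $g$ is injective and fixes $0$ and $1$, it sends vertices to vertices. It preserves edges because it preserves $e$. ∎

**Lemma 4.5** (Existence). *For every infinite cardinal $\lambda$ and every set $I$ with $|I|\le\lambda$, there is a rigid family $(B_i)_{i\in I}$ of switching algebras of cardinality $\lambda$.*

*Proof.* By [VPH], every set carries a binary relation whose only endomorphism is the identity. Take such a graph on $\lambda$ and distinct vertices $v_i$ for $i\in I$. Let $B_i$ be the switching algebra on this graph with $c=v_i$. By Lemma 4.4, a homomorphism $B_i\to B_j$ is the identity map, and it sends $v_i$ to $v_j$. ∎

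For sequences $x,y$, let $x*y=(x_0,y_0,x_1,y_1,\dots)$. Fix a bijection $\beta\colon\omega\times\omega\to\omega$.

**Definition 4.6.** For a $\Sigma$-algebra $B$, the *basic operations* are the following maps $B^\omega\to B^\omega$:

- $\pi_n(x)=(x_{\beta(n,k)})_{k<\omega}$, for $n<\omega$;
- $\ell(x*y)=x$ and $r(x*y)=y$;
- $\bar\tau(x)=(\tau(x),\tau(x),\dots)$, for each $\Sigma$-term $\tau$ in the variables $x_0,x_1,\dots$;
- $\tilde\tau(x*y)=x*\bar\tau(y)$, for each such $\tau$.

We fix an enumeration $m_1,m_2,\dots$ of this countable list, the same for all $B$.

The basic operations act componentwise on $(\prod_kB_k)^\omega=\prod_kB_k^\omega$.

**Lemma 4.7** (Finite-valued maps). *Let $B,B'$ be non-empty $\Sigma$-algebras. Suppose that $s$ assigns a finite set $s(x)\subset B'^\omega$ to each $x\in B^\omega$, and that*
$$s(mx)\subset m(s(x))$$
*for every basic operation $m$. Then every element of $s(x)$ has the form $(h(x_0),h(x_1),\dots)$ for a homomorphism $h\colon B\to B'$.*

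*Proof.* The numbers $|s(x)|$ are bounded. Otherwise, choose $x^n$ with $|s(x^n)|\ge n$, and then $x$ with $\pi_nx=x^n$ for all $n$. This gives $|s(x)|\ge n$ for all $n$, which is impossible.

Choose $z$ with $|s(z)|$ maximal. For every $x$ we have $s(z)\subset\ell(s(z*x))$. By maximality, $\ell$ maps $s(z*x)$ bijectively onto $s(z)$. So there are unique functions $H_u\colon B^\omega\to B'^\omega$, for $u\in s(z)$, such that
$$s(z*x)=\{u*H_u(x)\mid u\in s(z)\}.$$
Applying $r$ gives $s(x)\subset\{H_u(x)\mid u\in s(z)\}$. Applying $\tilde\tau$ gives
$$\{u*H_u(\bar\tau x)\mid u\in s(z)\}\subset\{u*\bar\tau H_u(x)\mid u\in s(z)\},$$
so $H_u\bar\tau=\bar\tau H_u$.

Let $h_u(y)$ be the initial entry of $H_u(y,y,\dots)$. Comparing initial entries, we get $h_u(\tau(x))=\tau(H_u(x))$ for every term $\tau$. For $\tau=x_n$, this says $H_u(x)_n=h_u(x_n)$. For the remaining terms, it then says that $h_u$ is a homomorphism. ∎

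### 4.3. Two substitutions

Return to $\mathcal D$ and $(A_i)_{i\in I}$. Let $(B_i)_{i\in I}$ be a rigid family of switching algebras, and take $X_i=B_i^\omega$. Each basic operation $m_n$, for $n\ge1$, is now a renaming of $X$. Suppose that we are also given a substitution $m_0$ such that
$$m_0\colon X_i\to\operatorname{Tm}(A_i)\ \text{ is surjective for every } i.\tag{2}$$

Write $wx$ for the sequence $x$ preceded by a finite word $w$ in $0$ and $1$. Define two substitutions $a,b$ on each sort by
$$a(x)=0x,\qquad b(0x)=1x,\qquad b(10^n1x)=m_n(x)\quad(n\ge0),\tag{3}$$
and let $b$ fix all other variables. The computation
$$x\xmapsto{\,ba\,}1x\xmapsto{\,a^{n+1}\,}0^{n+1}1x\xmapsto{\,b\,}10^n1x\xmapsto{\,b\,}m_n(x)$$
shows that $m_n=b^2a^{n+1}ba$ for all $n\geq 0$. We obtain a functor
$$\Phi\colon\mathcal I(\mathcal D)\to\mathrm{Set}^{M_2},\qquad F\mapsto(F[X],a,b).$$
It preserves finite limits and small colimits, because these are computed on underlying sets.

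**Proposition 4.8.** *The functor $\Phi$ is fully faithful.*

*Proof.* Every sheaf is a colimit of sheaves $\mathbf{ay}A$, and $\Phi(\mathbf{ay}A)\cong\operatorname{Tm}(A)$. It therefore suffices to prove the following. For a sheaf $F$ and an object $A=A_{i_1}\times\dots\times A_{i_n}$, every $M_2$-map $\varphi\colon\operatorname{Tm}(A)\to F[X]$ has the form $t\mapsto\xi(t)$ for a unique $\xi\in F(A)$.

Such a map commutes with all of $m_0,m_1,\dots$. Put $B=\prod_kB_{i_k}$, so that $B^\omega=\prod_kX_{i_k}$. We regard $z\in B^\omega$ as a tuple $(z^1,\dots,z^n)$ of variables, and use the same letter for the term it determines.

**Supports.** For $j\in I$, put $s_j(z)=\operatorname{supp}(\varphi z)\cap X_j$. By Lemma 4.2, $s_j$ satisfies the hypothesis of Lemma 4.7. By Lemma 4.4 and rigidity, every homomorphism $B\to B_j$ is a projection $\mathrm{pr}_k$ with $i_k=j$. Hence
$$\operatorname{supp}(\varphi z)\subset\{z^1,\dots,z^n\}.$$
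This includes the case $n=0$. If the variables $z^k$ are distinct, Lemma 4.2 now gives a unique $\xi_z\in F(A)$ with $\varphi z=\xi_z(z)$.

**Tuples of variables.** Fix a tuple $w\in B^\omega$ of distinct variables, and put $\xi=\xi_w$. This is the only possible choice of $\xi$. For any $z\in B^\omega$, the tuple $w*z$ consists of distinct variables, so
$$\varphi(w*z)=\xi_{w*z}(w*z).$$
Applying $\ell$ gives $\xi(w)=\xi_{w*z}(w)$, so $\xi_{w*z}=\xi$. Applying $r$ then gives $\varphi z=\xi(z)$.

**Arbitrary terms.** By (2), every $t\in\operatorname{Tm}(A)=\prod_k\operatorname{Tm}(A_{i_k})$ equals $m_0z$ for some $z\in B^\omega$. Therefore $\varphi t=m_0\varphi z=m_0\xi(z)=\xi(t)$. ∎

**Corollary 4.9.** *For every small category $\mathcal D$ with finite products, $\mathcal I(\mathcal D)$ is equivalent to a quotient of $\mathrm{Set}^{M_2}$.*

*Proof.* Let $(A_i)$ list all objects of $\mathcal D$, and let $\lambda$ be an infinite cardinal bounding the number of arrows. Take $(B_i)$ from Lemma 4.5. Each $X_i$ has cardinality $\lambda^{\aleph_0}$, and each $\operatorname{Tm}(A_i)$ is non-empty of cardinality at most $\lambda^{\aleph_0}$. So a substitution satisfying (2) exists. Apply Proposition 4.8 and Example 2.2. ∎

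### 4.4. Classification of subquotients

**Theorem 4.10.** *A non-degenerate topos is a subquotient of $\mathrm{Set}^{M_2}$ if and only if it is a two-valued Grothendieck topos. In particular, $\mathrm{Set}^{M_2}$ is universal.*

*Proof.* A quotient of $\mathrm{Set}^{M_2}$ is a Grothendieck topos by Theorem 3.3, and hence so are its subtoposes. A subterminal object of such a subtopos is subterminal in $\mathrm{Set}^{M_2}$, so there are at most two of them.

Conversely, let $\mathcal F$ be a two-valued Grothendieck topos. An object $A$ is non-initial exactly when $A\to1$ is an epimorphism. So the non-initial objects are closed under finite products, and the projections between them are epimorphisms. Choose a small generating full subcategory $\mathcal D$ that consists of non-initial objects and is closed under finite products.

By Giraud's theorem [MM, Appendix], $\mathcal F$ is equivalent to the topos of sheaves on $\mathcal D$ for the sieves that are jointly epimorphic in $\mathcal F$. This topology contains the topology of Definition 4.1. Hence $\mathcal F$ is equivalent to a subtopos of $\mathcal I(\mathcal D)$, and Corollary 4.9 applies. ∎

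**Corollary 4.11.** *Up to equivalence, the Grothendieck toposes are exactly the subtoposes of slices of quotients of $\mathrm{Set}^{M_2}$.*

*Proof.* All these toposes are Grothendieck by Theorem 3.3. For the converse, it suffices to treat $\mathrm{Set}^{\mathcal C}$ for a small category $\mathcal C$.

Let $M$ be the monoid consisting of the arrows of $\mathcal C$, a zero and a new identity, where non-composable arrows multiply to zero. It acts on $Y=\operatorname{ob}\mathcal C\sqcup\{0\}$: an arrow sends its domain to its codomain, and everything else to $0$. In the idempotent completion of the category of elements of $Y$, the objects $(c,\mathrm{id}_c)$ span a copy of $\mathcal C$. So $\mathrm{Set}^{\mathcal C}$ is a subtopos of $\mathrm{Set}^M/Y$. By Theorem 4.10, $\mathrm{Set}^M$ is a subtopos of a quotient $Q$ of $\mathrm{Set}^{M_2}$. Then $\mathrm{Set}^M/Y$ is a subtopos of $Q/Y$. ∎

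## 5. The dichotomy

It remains to produce $\mathrm{Set}^{M_2}$ as a subquotient from a failure of the Gödel–Dummett law.

### 5.1. Forks

A *point* of a frame is a frame homomorphism to $\{0,1\}$. Points are ordered pointwise. For a topological space, $p\le q$ means that $p$ lies in the closure of $q$.

Let $\Theta$ be the five-element poset $\{p_1,p_2,p_3,q,r\}$ whose only strict relations are $p_k<q$ and $p_k<r$ for $k=1,2,3$.

**Lemma 5.1** (Five points). *Let $\mathcal E$ be a Grothendieck topos. If five points of the frame $\operatorname{Sub}(1)$ are ordered as $\Theta$, then $\mathcal E$ is universal.*

*Proof.* The five points form a subspace of the locale $\operatorname{Sub}(1)$. A finite space is determined by its specialization order, so the sheaves on this subspace form the topos $\mathrm{Set}^\Theta$. By Example 2.2, it is a subquotient of $\mathcal E$.

Let $a,b$ be the generators of $M_2$. Define a functor $\Theta\to M_2$ by sending $p_1\to r$ to $a$, $p_2\to r$ to $b$, and the other four non-identity arrows to $1$. These four arrows connect all five objects, so the restriction functor $\mathrm{Set}^{M_2}\to\mathrm{Set}^\Theta$ is fully faithful. It preserves limits and colimits, so $\mathrm{Set}^{M_2}$ is a quotient of $\mathrm{Set}^\Theta$. Now apply Lemma 2.4 and Theorem 4.10. ∎

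**Definition 5.2.** A *fork* on an object $Z$ consists of points $p,q,r$ of $\operatorname{Sub}(Z)$ such that $p\le q$, $p\le r$, and $q$ and $r$ are incomparable.

**Lemma 5.3** (Gluing). *If some object of a Grothendieck topos $\mathcal E$ has a fork, then some slice of $\mathcal E$ is universal.*

*Proof.* Let $p,q,r$ be a fork on $Z$. Choose $U,V\le Z$ with $q(U)=r(V)=1$ and $q(V)=r(U)=0$. Then $p(U\vee V)=0$. Let $Z'$ be obtained by gluing three copies $Z_1,Z_2,Z_3$ of $Z$ along $U\vee V$. Define points of $\operatorname{Sub}(Z')$ by
$$p_k(S)=p(S\wedge Z_k),\qquad q'(S)=q(S\wedge U),\qquad r'(S)=r(S\wedge V).$$
Since $q(U)=1$, we have $q'(S)=q(S\wedge Z_k)$ for each $k$, so $p_k\le q'$. Similarly $p_k\le r'$.

Evaluation at $U$ and $V$ shows that neither $q'$ nor $r'$ lies below another of the five points. Also, $p_k(Z_l)=1$ exactly when $k=l$, so the $p_k$ are pairwise incomparable. The five points are thus ordered as $\Theta$, and Lemma 5.1 applies to $\mathcal E/Z'$. ∎

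We call a Grothendieck topos *locally Noetherian* if it has a generating set of objects whose subobject lattices satisfy the ascending chain condition. Examples are the small Zariski and étale toposes of locally Noetherian schemes.

**Lemma 5.4** (Finding a fork). *Let $\mathcal E$ be a presheaf topos or a locally Noetherian topos. If the Gödel–Dummett law fails in $\mathcal E$, then some object has a fork.*

*Proof.* **Presheaf toposes.** Some object $c$ has incomparable sieves $U,V$. Choose $f\in U\setminus V$ and $g\in V\setminus U$. Membership of $\mathrm{id}_c$, of $f$ and of $g$ in a sieve defines three points of $\operatorname{Sub}(\mathbf yc)$. They form a fork.

**Locally Noetherian toposes.** The law fails for some $U,V\le Z$ such that $\operatorname{Sub}(Z)$ satisfies the ascending chain condition. Every element of this frame is a finite meet of prime elements, so it is the frame of open sets of a Noetherian sober space. A point $p$ outside $(U\Rightarrow V)\vee(V\Rightarrow U)$ lies in the closures of both $U\setminus V$ and $V\setminus U$.

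These two subspaces are locally closed, hence Noetherian and sober. Each therefore has finitely many irreducible components, and each component has a generic point. So there are $q\in U\setminus V$ and $r\in V\setminus U$ whose closures contain $p$. These points form a fork. ∎

### 5.2. Main theorem

**Theorem 5.5** (Main Theorem). *For a Grothendieck topos $\mathcal E$, consider the following conditions.*

1. *$\mathcal E$ satisfies the Gödel–Dummett law.*
2. *Every slice of $\mathcal E$ has only a set of quotients.*
3. *Every slice of $\mathcal E$ has only a set of quotients up to equivalence of categories.*
4. *No slice of $\mathcal E$ is universal.*

*Then (1)⇒(2)⇒(3)⇒(4). If $\mathcal E$ is a presheaf topos or is locally Noetherian, the four conditions are equivalent.*

*Proof.* The law is inherited by slices, so (1)⇒(2) follows from Theorem 3.7. The implication (2)⇒(3) is trivial, and (3)⇒(4) is Lemma 2.5. Under the additional hypothesis, (4)⇒(1) follows from Lemmas 5.4 and 5.3. ∎

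By Example 2.7, this gives an elementary criterion for presheaves.

**Corollary 5.6** (Small categories). *Every slice of $\mathrm{Set}^{\mathcal C^{\mathrm{op}}}$ has only a set of quotients if and only if, of any two arrows of $\mathcal C$ with a common codomain, one factors through the other.*

For normal varieties, the dichotomy holds without passing to slices.

**Corollary 5.7** (Varieties). *Let $Y$ be a normal integral scheme of finite type over a field $k$, and let $\mathcal E$ be its small Zariski or étale topos. If $\dim Y\le1$, then $\mathcal E$ has only a set of quotients. If $\dim Y\ge2$, then $\mathcal E$ is universal.*

*Proof.* The first claim follows from Example 2.8 and Theorem 3.7.

Let $n=\dim Y\ge2$. Noether normalization gives a finite surjection $Y'\to\mathbb A^n_k$ from a non-empty affine open subset $Y'\subset Y$. Choose distinct monic irreducible polynomials $g_1,g_2,g_3\in k[x_1]$. Let $o_i$ be the closed point $g_i=x_2=\dots=x_n=0$. The distinct irreducible curves
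$$C_m:\quad x_2=x_1^mg_1g_2g_3,\qquad x_3=\dots=x_n=0\qquad(m\ge0)$$
all pass through $o_1,o_2,o_3$.

Lift the generic point of $C_m$ to a point $\eta_m\in Y'$. A finite morphism is closed, so the closure of $\eta_m$ contains a point above each $o_i$. The fibers are finite, so two of these closures contain the same triple of points. The triple and the two points $\eta_m$ are ordered as $\Theta$, since any further relation would also hold between their images. Apply Lemma 5.1. ∎

## 6. When is a prequotient a quotient?

*Vopěnka's principle* says that there is no proper class of graphs among which the only homomorphisms are identities. It implies that every full subcategory of a locally presentable category that is closed under colimits is coreflective [AR, Theorem 6.28]. Sections 3 and 4 together give a converse for prequotients.

**Theorem 6.1.** *Let $\mathcal E$ be a universal Grothendieck topos, such as $\mathrm{Set}^{M_2}$. The following are equivalent.*

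1. *Vopěnka's principle holds.*
2. *Every prequotient of every Grothendieck topos is a quotient.*
3. *Every prequotient of $\mathcal E$ is a quotient.*

*Proof.* The implication (1)⇒(2) is the result just quoted, and (2)⇒(3) is trivial. Suppose that (1) fails.

**A rigid class.** Take the switching algebras, with $c=0$, on a proper class of graphs witnessing the failure. By Lemma 4.4, they form a rigid family $(B_j)_{j\in K}$ indexed by a proper class $K$. Make $X_j=B_j^\omega$ an $M_2$-set by the formulas (3) of Section 4.3, with $m_0=\mathrm{id}$.

For a set $I\subset K$, let $\mathcal D_I$ be the category with finite products freely generated by objects $(A_i)_{i\in I}$. Then $\operatorname{Tm}(A_i)=X_i$, so $m_0=\mathrm{id}$ satisfies the surjectivity condition of Section 4.3. By Proposition 4.8, $\Phi$ embeds $\mathcal I(\mathcal D_I)$ as a quotient $Q_I$ of $\mathrm{Set}^{M_2}$. Its objects are colimits of finite products of the $X_i$, so
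$$Q_I=\Big\langle\coprod_{i\in I}X_i\Big\rangle.$$
In particular, $Q_I$ increases with $I$.

**If $j\notin I$, then $X_j\notin Q_I$.** Let $\varphi\colon X_j\to\Phi F$ be an $M_2$-map, where $F\in\mathcal I(\mathcal D_I)$. It commutes with the basic operations. For $i\in I$, apply Lemma 4.7 to $x\mapsto\operatorname{supp}(\varphi x)\cap X_i$. There is no homomorphism $B_j\to B_i$, so every $\varphi x$ has empty support. It is therefore fixed by all substitutions, and $\varphi(ax)=\varphi(x)$. Since $a$ does not act as the identity on $X_j$, the map $\varphi$ is not injective.

**The union.** Let $P$ be the union of all the $Q_I$. Any set of objects of $P$ lies in a single $Q_I$, so $P$ is a prequotient. For $Y\in P$, we have $\langle Y\rangle\subset Q_I\subsetneq P$ for some $I$. Thus $P$ is not generated by one object.

**Transfer to $\mathcal E$.** Realize $\mathrm{Set}^{M_2}$ as a subtopos of a quotient $Q$ of $\mathcal E$, with reflector $L$. By Lemma 2.4, $L^{-1}P$ is a prequotient of $Q$, and hence of $\mathcal E$. Suppose that it is a quotient. By Theorem 3.3, it equals $\langle Y\rangle$ for some $Y$. Then $L^{-1}P\subset L^{-1}\langle LY\rangle$, where $\langle LY\rangle$ is formed in $\mathrm{Set}^{M_2}$. This gives $P=\langle LY\rangle$, a contradiction. So (3) fails. ∎

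## Appendix A. The prequotient generated by an object

The following standard accessibility argument is included for completeness.

**Proposition A.1.** *For an object $X$ of a Grothendieck topos $\mathcal E$, the prequotient $\langle X\rangle$ is a quotient and a Grothendieck topos.*

*Proof.* Apply the uniformization theorem [AR, 2.19] to the pullback functor. We obtain a regular cardinal $\lambda$ such that $\mathcal E$ is locally $\lambda$-presentable, $X$ and $1$ are $\lambda$-presentable, and the $\lambda$-presentable objects are closed under pullbacks.

Let $\mathcal D$ consist of the objects of $\langle X\rangle$ that are $\lambda$-presentable in $\mathcal E$. It is essentially small and closed under finite limits and $\lambda$-small colimits. Hence its free completion $\operatorname{Ind}_\lambda\mathcal D$ under $\lambda$-filtered colimits is locally presentable. The functor $\operatorname{Ind}_\lambda\mathcal D\to\mathcal E$ is fully faithful and preserves colimits, so it has a right adjoint.

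Every cospan in $\operatorname{Ind}_\lambda\mathcal D$ is a $\lambda$-filtered colimit of cospans in $\mathcal D$, and filtered colimits commute with pullbacks in $\mathcal E$. So the essential image is closed under finite limits, and is therefore a quotient. It contains $X$ and lies in $\langle X\rangle$, so it equals $\langle X\rangle$. Finally, a locally presentable elementary topos is a Grothendieck topos by Giraud's theorem. ∎
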